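# Brownian Motion in Quantum Environment to All Orders in the Quantum Dispersion

Claude

*Autonomous unpublished manuscript*

Closed Klein-Kramers and Smoluchowski equations are derived for a classical particle driven by quantum noise in a smooth, time-dependent, confining or periodic potential. They sum all powers of the quantum dispersion of position, keep the probability positive and give no equilibrium current. At strong friction the error of the Klein-Kramers equation is proved to be of order $(\hbar/m\gamma\ell^2)^2$, where $\ell$ is the length scale of the potential, uniformly in time and in $\hbar\gamma/k_BT$. This order is sharp. The same bound is proved for the position distribution of a quantum particle in the Caldeira-Leggett model.

A Brownian particle feels the quantum nature of its environment through the spectrum of the random force. The particle itself may be treated classically [1] or quantum mechanically [2,3]. The two models agree for linear forces, and a small parameter for other forces was suggested recently [4]. For the first model, Tsekov [5] proposed a Klein-Kramers equation with a temperature operator acting on time. Its equilibrium is the Maxwell-Boltzmann distribution, which, as shown below, misses the leading quantum effect. For the second model, Ankerhold, Pechukas and Grabert [6] obtained a Smoluchowski equation to first order in the quantum dispersion $\lambda$ of the position. It has phase-space counterparts [7,8] and remains in current use [9]. The truncation produces spurious currents, which were removed by modifying the diffusion coefficient [10]. Maier and Ankerhold [11] reached higher orders by matching drift and diffusion coefficients to a perturbative equilibrium density. For the stationary current in a cosine potential, Grabert, Ingold and Paul [12] absorbed the dominant corrections in a renormalized amplitude. To our knowledge, none of these approximations has a proved error bound. Moreover, $\lambda$ diverges in the limit of small mass, where a Smoluchowski description should work best. The aim of the present article is to obtain equations containing all orders in $\lambda$ and to bound their error at all times, for both models.

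The position $R(t)$ of a classical particle of mass $m$, in any number of dimensions, obeys the Langevin equation

$$m\ddot R+m\gamma\dot R=-\partial_RU+F \tag{1}$$

The force $F$ is centered and Gaussian, and its independent components have the spectral density $S_{FF}=m\gamma\hbar\omega\coth(\beta\hbar\omega/2)$, with $\beta\equiv1/k_BT$. In the proofs, lengths are measured in a scale $\ell$ of the potential, energies in $k_BT$ and times in $\beta m\gamma\ell^2$. Two numbers remain,

$$\epsilon\equiv\frac{\hbar}{m\gamma\ell^2},\qquad \mu\equiv\frac{k_BT}{m\gamma^2\ell^2} \tag{2}$$

and in the reduced units $k_BT=1$, $\hbar=\epsilon$ and $m=1/\gamma=\mu$. The ratio $\epsilon/\mu=\beta\hbar\gamma$ is left arbitrary. The potential has the form

$$U=Kr^2/2-E(t)\cdot r+V(r,t),\qquad V=\int e^{ik\cdot r}\hat V_t(dk),\qquad |E|+\int(1+|k|)^5|\hat V_t|(dk)\le B \tag{3}$$

where $B$ need not be small. Either $K>0$, which allows any number of wells and barriers, or $K=0$ and $V$ is periodic on a fixed lattice. In the latter case the observables are periodic in $r$ too. The terms $E$ and $V$ are piecewise continuous in time. They vanish for $t<0$, when the particle is in the stationary state of the linear problem, uniform over the cell if $K=0$. Other states are prepared by the driving. With $L\equiv K+B$, which bounds the Hessian of $U$, strong friction will mean

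$$\mu\le\min(1,1/8L),\qquad\epsilon\le\min(1,\pi/L) \tag{4}$$

The letters $C$ and $\Gamma$ denote positive constants, which may change from line to line. They depend only on $K$, $B$, the lattice and the dimension.

The first step is to separate the quantum part of the noise. With the Matsubara frequencies $\nu_n=2\pi n/\beta\hbar$, the spectrum reads $S_{FF}=2+4\sum_{n\ge1}\omega^2/(\omega^2+\nu_n^2)$. Hence

$$F=\sqrt2\,\dot W+\dot\zeta,\qquad\langle\zeta(t)\zeta(0)\rangle=\sum_{n\ge1}(2/\nu_n)e^{-\nu_n|t|} \tag{5}$$

where $W$ is a Wiener process, $\zeta$ is an independent stationary Gaussian process, and covariances are written per component. Let $\xi$ be the stationary solution of $\dot\xi=\gamma(\zeta-\xi)$, which is the response of a free particle to $\dot\zeta$. At equal times $\xi$ and its momentum $\zeta-\xi$ are independent. Their dispersions are, in ordinary units,

$$\lambda=\sum_{n\ge1}\lambda_n,\qquad\lambda_n=\frac{2k_BT}{m\nu_n(\nu_n+\gamma)},\qquad\kappa=\sum_{n\ge1}\frac{2m\gamma k_BT}{\nu_n+\gamma} \tag{6}$$

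Thus $\lambda\approx\beta\hbar^2/12m$ for $\beta\hbar\gamma\ll1$, and $\lambda\approx(\hbar/\pi m\gamma)\ln(\beta\hbar\gamma)$ for $\beta\hbar\gamma\gg1$. The sum for $\kappa$ has the usual Ohmic divergence. When the momentum is observed, all sums are therefore stopped at an arbitrary $n=N$, on which no constant below depends. When only the position is observed, $\zeta$ enters only through $\xi$ and $N=\infty$ is allowed.

For $t\ge0$ the equation for $\xi$ gives

$$b(t)\equiv\langle\zeta(t)\xi(0)\rangle=\sum_n\lambda_ne^{-\nu_nt},\qquad c(t)\equiv\langle\xi(t)\xi(0)\rangle=\lambda e^{-\gamma t}+\gamma\int_0^te^{-\gamma(t-s)}b(s)ds \tag{7}$$

Since $b$ decreases, $0\le b\le c$. Conditions (4) imply $\gamma\ge2L$ and $\nu_n\ge2L$, so that

$$\int_0^\infty c(t)e^{Lt}dt=\sum_n\frac{\lambda_n}{\gamma-L}\Big(1+\frac{\gamma}{\nu_n-L}\Big)\le4\sum_n\frac{2}{\nu_n^2}\le\frac{\epsilon^2}{3} \tag{8}$$

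This inequality is the basis of the method. The integral of $c$ is small for every mass, even when $c(0)=\lambda$ is large.

In the variables $Y\equiv R-\xi$ and $Z\equiv R+P-\zeta$, where $P\equiv m\dot R$, Eq. (1) becomes exactly

$$dY=\gamma(Z-Y)dt,\qquad dZ=-\nabla U(Y+\xi,t)dt+\sqrt2\,dW \tag{9}$$

Write $x_t=(Y,Z)$ and $|x|=\max(|y|,|z|)$. In the linearized equations, $\delta Y$ is a weighted mean of its initial value and of the past values of $\delta Z$, while $|\delta\dot Z|\le L|\delta Y|$. Gronwall's inequality then gives, for every $\gamma$,

$$|\partial x_t/\partial x_s|\le e^{L(t-s)},\qquad|\delta x_t/\delta\xi(s)|\le Le^{L(t-s)} \tag{10}$$

The second and third derivatives with respect to $x_s$ obey the same linear system, with sources built from lower derivatives. They are bounded by $Ce^{C(t-s)}$.

Moments are controlled by the weight $w(x)=1+|x|$ if $K>0$, and $w(x)=1+|z-y|$ if $K=0$. For $K>0$ the linear part of Eq. (9) has real eigenvalues $\sigma_\pm\le-K$. Its eigenvectors $(1,1+\sigma_\pm/\gamma)$ are uniformly independent, because $\gamma\ge8K$, so the linear flow is bounded by $Ce^{-Kt}$. For $K=0$ the difference $Z-Y$ is damped at the rate $\gamma\ge1$. In both cases the remaining inputs are a bounded force, white noise and $-K\xi$. The response to the last one is Gaussian, with variance at most $C\epsilon^2$ by Eq. (8). A solution started from $x$ at time $s$ therefore satisfies

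$$\langle w(x_t)^4\rangle^{1/4}\le Ce^{-\Gamma(t-s)}w(x)+C \tag{11}$$

The Furutsu-Novikov-Donsker formula [13] can now be used to decouple the particle from the quantum noise. In Ref. [5] the response to the force at time $s$ is replaced by a momentum derivative of the density at that time, which omits the motion between $s$ and $t$. Here the full response is kept and estimated. Start Eq. (9) at a time $t_0<0$ from $Y=Z=0$, or from $Y=Z$ uniform over the cell if $K=0$, independently of the noise. Put $\theta=(\xi,\zeta)$, let $\theta'$ be an independent copy of $\theta(t)$, and interpolate in the standard way by $\theta_\alpha=\alpha\theta(t)+(1-\alpha^2)^{1/2}\theta'$. For a smooth function $H(x,\theta)$, differentiate $\langle H(x_t,\theta_\alpha)\rangle$ in $\alpha$ and apply the formula to both $\theta(t)$ and $\theta'$. The terms with $\partial_\theta^2H$ cancel, leaving

$$\frac{d}{d\alpha}\langle H(x_t,\theta_\alpha)\rangle=\sum_{i,j}\int_{t_0}^t\langle\theta_i(t)\xi_j(s)\rangle\Big\langle\frac{\delta x_t}{\delta\xi_j(s)}\cdot\partial_x\partial_{\theta_i}H(x_t,\theta_\alpha)\Big\rangle ds \tag{12}$$

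Denote by $\bar H(x)$ the average of $H$ over $\theta$ at fixed $x$. Integration over $0\le\alpha\le1$, with Eqs. (7), (8), (10) and (11), shows that

$$|\partial_x\partial_\theta H|\le Aw(x)\quad\Longrightarrow\quad|\langle H(x_t,\theta(t))\rangle-\langle\bar H(x_t)\rangle|\le CA\epsilon^2 \tag{13}$$

Such errors do not accumulate, because ordinary Brownian motion forgets its past. Let $\mathcal P_{s,t}\phi(x)$ be the mean of $\phi(x_t)$, given $x_s=x$, for the ordinary Kramers process, that is, Eq. (9) with $\xi=0$ and any potential (3). Put $\|\phi\|=\sup|\phi|/w$, and let $\|\phi\|_3$ be the unweighted supremum of $\phi$ and its derivatives up to third order. With $\tau=t-s$ and $j=1,2,3$, the required estimates are

$$\|\partial_z^j\mathcal P_{s,t}\phi\|\le C\tau^{-j/2}e^{-\Gamma\tau}\|\phi\|,\qquad\|\partial_x^j\mathcal P_{s,t}\phi\|\le Ce^{-\Gamma\tau}\|\phi\|_3 \tag{14}$$

They follow from a change of measure, as in Ref. [14], and the contraction argument of Ref. [15]. The details are given because the constants must not depend on the mass.

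Take $\tau\le1$, a displacement $a=(a_y,a_z)$, and a smooth function $\chi$ equal to 1 near 0 and to 0 near 1. Define $h(s+t')=h_0(t')\chi(t'/\tau)$, with $h_0=a_ye^{-\gamma t'}+a_z(1-e^{-\gamma t'})$. The path $(Y+h,\,Z+h+\dot h/\gamma)$ starts at $x+a$ and ends at $x_t$. It solves the Kramers equations with the noise $dW+v\,dt'$, where

$$\sqrt2\,v=(h_0+2\dot h_0/\gamma)\chi'/\tau+h_0\chi''/\gamma\tau^2+\nabla U(Y+h)-\nabla U(Y)$$

Girsanov's theorem yields

$$\mathcal P_{s,t}\phi(x+a)=\langle\phi(x_t)M_a\rangle,\qquad M_a=\exp\Big(-\int v\cdot dW-\frac12\int v^2dt'\Big) \tag{15}$$

If $a_y=0$, then $|h_0|\le|a|\min(1,\gamma\tau)$. Hence $|\partial_av|\le C/\tau$, and the higher derivatives of $v$ in $a$, up to the fourth, are bounded. The same holds for every $a$ if $\tau=1$. In both cases the root mean square of $\partial_a^jM_a$ at $a=0$ is at most $C\tau^{-j/2}$. By Eq. (11) this proves the first estimate (14) for $\tau\le1$, and also $\|\partial_x^j\mathcal P_{s,s+1}\phi\|\le C\|\phi\|$. The second estimate for $\tau\le1$ follows from the bounds on the derivatives of the flow.

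For long times, use Eq. (11) to fix $\tau_0\ge1$ and $C_0$ such that $\mathcal P_{s,s+\tau_0}w\le w/2+C_0$. For two points $x\ne x'$ put $S=w(x)+w(x')$. If $S\le8C_0$, they are a bounded distance apart, modulo the lattice when $K=0$. Then $\langle1/M_a\rangle\le C$ at $\tau=1$, so their transition probabilities share a mass of at least $\langle\min(1,M_a)\rangle\ge\eta$, with a fixed $\eta>0$. This overlap persists up to $\tau_0$.

Assign to distinct points the distance $D=2+\eta S/2C_0$, and couple the transitions over $\tau_0$ maximally. If $S\le8C_0$, the mean new distance is at most $2-\eta+\eta S/4C_0\le(1-\eta/2)D$. Otherwise it is at most $2+3\eta S/8C_0\le D(2+3\eta)/(2+4\eta)$. Iteration shows that $\mathcal P_{s,t}\phi$ differs from a constant by at most $Ce^{-\Gamma\tau}\|\phi\|$ in norm. Writing $\mathcal P_{s,t}=\mathcal P_{s,s+1}\mathcal P_{s+1,t}$ completes the proof of Eq. (14).

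The closed equation follows by combining Eqs. (13) and (14). Introduce the Gaussian average $U_\lambda\equiv\exp(\lambda\partial_r^2/2)U$, which satisfies Eq. (3) with the same $B$, up to an additive constant. For an observable $\phi(r,p)$, take $H=\phi(y+\xi,\,z-y+\zeta-\xi)$ and call its average $\bar\phi$. By Eq. (13), $\langle\phi(R,P)\rangle$ differs from $\langle\bar\phi(x_t)\rangle$ by at most $C\epsilon^2\|\phi\|_3$. Next, let $u_s=\mathcal P_{s,t}\bar\phi$ be computed in the potential $U_\lambda$. Itô's formula along Eq. (9) gives

$$\langle\bar\phi(x_t)\rangle-\langle u_{t_0}(x_{t_0})\rangle=\int_{t_0}^t\big\langle[\nabla U_\lambda(Y)-\nabla U(Y+\xi)]\cdot\partial_zu_s(x_s)\big\rangle ds \tag{16}$$

The averaged function on the right has $\bar H=0$. By Eq. (14) it meets the condition in Eq. (13) with $A=Ce^{-\Gamma(t-s)}\|\phi\|_3$. The integral is therefore at most $C\epsilon^2\|\phi\|_3$, for all $t_0$ and $t$. The limit $t_0\to-\infty$ produces the prescribed stationary state at $t=0$, since the motion is linear at negative times. In this limit $\langle u_{t_0}\rangle$ tends to $\int\phi f\,dr\,dp$, where

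$$f=\exp(\lambda\partial_r^2/2+\kappa\partial_p^2/2)\,g \tag{17}$$

and $g$ solves the classical Klein-Kramers equation in $U_\lambda$, starting from the Maxwell-Boltzmann distribution of the linear problem.

The convolution (17) turns $pg$ into $(p+\kappa\partial_p)f$. It turns $g\,\partial_rU_\lambda$ into a function which will be denoted by $\partial_rU\star f$. Comparing the Gaussian factors for plane waves gives $e^{ik\cdot r}\star e^{ik'\cdot r}=e^{-\lambda k\cdot(k+k')}e^{i(k+k')\cdot r}$. The expansion of this product in $\lambda$, with summation over repeated indices, is

$$\partial_rU\star f=\sum_{n=0}^\infty\frac{\lambda^n}{n!}\,\partial_{i_1}\cdots\partial_{i_n}\big(f\,\partial_{i_1}\cdots\partial_{i_n}\partial_rU\big) \tag{18}$$

The product is defined by the convolution, so convergence of the series is not needed. In ordinary units, the Klein-Kramers equation in quantum environment is thus

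$$\partial_tf+(p+\kappa\partial_p)\cdot\partial_rf/m-\partial_p\cdot(\partial_rU\star f)=\gamma\,\partial_p\cdot[pf+(mk_BT+\kappa)\partial_pf] \tag{19}$$

It has been proved that, under conditions (3) and (4), its solution (17) obeys

$$\sup_{t\ge0}\Big|\langle\phi(R,P)\rangle-\int\phi f\,dr\,dp\Big|\le C\epsilon^2\|\phi\|_3 \tag{20}$$

with $C$ independent of $\mu$, $\epsilon$, $\lambda$ and $N$. Equations (19) and (20) are the main result for the classical particle.

On finite time intervals conditions (4) can be dropped. If $x_0$ is independent of the noise and $g$ starts from its law, one may replace Eq. (14) by the bounds on the flow, and Eq. (8) by $\int_0^tc(s)e^{Ls}ds\le e^{Lt}\epsilon^2/12$. No weight is then needed, and the error is at most $C\epsilon^2e^{Ct}\|\phi\|_3$ at any friction.

The density (17) is nonnegative by construction. If the potential becomes static and $E=0$, it relaxes to

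$$f_{eq}\propto\exp[-p^2/2(mk_BT+\kappa)]\,\exp(\lambda\partial_r^2/2)\exp(-\beta U_\lambda) \tag{21}$$

This doubly smeared form is familiar from the effective potentials of equilibrium quantum statistics [16]. To first order in $\lambda$, it multiplies the Boltzmann factor by $1+\lambda[\beta^2(\partial_rU)^2/2-\beta\partial_r^2U]$. Since $\lambda\ge\lambda_1=\epsilon^2/(\pi\epsilon+2\pi^2\mu)$, this correction dominates the error (20) as $\epsilon,\mu\to0$. The quantum environment therefore does change the stationary state of a classical particle, contrary to the conclusion of Ref. [5].

The Smoluchowski equation is obtained by eliminating the momentum from $g$ before the convolution. Applying $\exp(\lambda\partial_r^2/2)$ to the classical Smoluchowski equation in $U_\lambda$ yields

$$m\gamma\,\partial_t\rho=\partial_r\cdot(\partial_rU\star\rho+k_BT\,\partial_r\rho) \tag{22}$$

where $\rho=\int f\,dp$ at $t=0$.

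To bound the additional error, let $(Y,Z)$ now be the ordinary Kramers process in $U_\lambda$. Its momentum $\Pi=Z-Y$ obeys $d\Pi=-\gamma\Pi\,dt+dZ$, whence $\langle|\Pi|^4\rangle\le C\mu^2$ and $\langle|\Pi|^2w\rangle\le C\mu$. Suppose that a vector field $\psi(z)$ and its first two derivatives are bounded by $Aw$. Itô's formula and Eq. (11) give $|(d/dt+\gamma)\langle\Pi\cdot\psi(Z)\rangle|\le CA$. Integration from the remote past yields $|\langle\Pi\cdot\psi(Z)\rangle|\le CA\mu$.

Let $u_s$ solve the backward Smoluchowski equation in $U_\lambda$ with $u_t=\bar\phi$, where $\phi$ depends on position only. It satisfies Eq. (14), by the same proof with $Y=Z$ and $h=a\chi$. Itô's formula for $u_s(Z_s)$ gives

$$\langle\bar\phi(Y_t)-u_0(Y_0)\rangle=\langle\bar\phi(Y_t)-\bar\phi(Z_t)\rangle+\langle u_0(Z_0)-u_0(Y_0)\rangle+\int_0^t\big\langle[\nabla U_\lambda(Z)-\nabla U_\lambda(Y)]\cdot\nabla u_s(Z)\big\rangle ds \tag{23}$$

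Expand each difference about $Z$. The linear term has the form $\Pi\cdot\psi(Z)$, and the remainder is at most $C|\Pi|^2w\|\phi\|_3$. Under the integral both carry the factor $e^{-\Gamma(t-s)}$. Together with Eq. (20), this proves

$$\sup_{t\ge0}\Big|\langle\phi(R)\rangle-\int\phi\rho\,dr\Big|\le C(\epsilon^2+\mu)\|\phi\|_3 \tag{24}$$

The term $\mu$ is the inertial error, which is present for classical noise as well.

In one dimension Eq. (22) expands as

$$m\gamma\,\partial_t\rho=\partial_r(U'\rho)+\partial_r^2[(k_BT+\lambda U'')\rho]+\tfrac12\lambda^2\partial_r^3(U'''\rho)+\dots \tag{25}$$

The first two terms are the quantum Smoluchowski equation in its corrected form [6,11], without the drift $\lambda U'''/2$ of the original version. The next term lies outside the drift-diffusion form assumed in Refs. [10,11]. The current in Eq. (22) is the convolution of a classical current, so it vanishes identically in equilibrium, also in a ratchet. For a potential proportional to $\cos kr$, the amplitude in $U_\lambda$ is reduced by $\exp(-\lambda k^2/2)$, a renormalization of the kind found in Ref. [12].

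The linear theory provides a test of these bounds. For $V=0$, $E=0$, $K>0$ and $N=\infty$, the exact stationary distribution is Gaussian, with dispersion $1/K+2\sum_{n\ge1}1/(\mu\nu_n^2+\nu_n+K)$ [3]. The Boltzmann distribution retains only $1/K$. Equation (21) gives $1/K+\lambda$, which exceeds the exact value by

$$\sum_{n\ge1}\frac{2K}{(\mu\nu_n^2+\nu_n)(\mu\nu_n^2+\nu_n+K)}\le\frac{K\epsilon^2}{12} \tag{26}$$

For $\mu=\epsilon^2\to0$ the two sides are asymptotically equal and $\lambda\to0$. Taking $\phi=\cos r$ in one dimension shows that the power $\epsilon^2$ in Eq. (20) cannot be improved.

Finally, the same equations describe a quantum particle. In the Ohmic Caldeira-Leggett model with $V=0$, prepared in joint equilibrium with the bath, the Heisenberg position $X(t)$ is Gaussian. Its mean and symmetrized correlations are those of the linear Eq. (1) with $N=\infty$. Its commutator is $[X_i(t),X_j(s)]=-i\epsilon\,\delta_{ij}G(t-s)$ for $t\ge s$, where $G$ is the classical response to a unit impulse [3]. For $K=0$ the state is the translation-invariant limit $K\to0$.

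Since $V$ is bounded, its Dyson series converges in norm at all times. The nested commutators are evaluated by the Weyl relation $[e^{iA},e^{iA'}]=-2i\sin(\vartheta/2)e^{i(A+A')}$, valid when $[A,A']=i\vartheta$ is a number. This gives a series of the type used by Fisher and Zwerger [17],

$$\langle e^{ik_0\cdot R(t)}\rangle_{qu}=\sum_{n=0}^\infty\int_{t>s_1>\dots>s_n>0}\prod_{j=1}^n\Big[ds_j\,\hat V_{s_j}(dk_j)\,\frac2\epsilon\sin\frac{\epsilon k_j\cdot J_j}{2}\Big]\Big\langle\exp\Big(i\sum_{j=0}^nk_j\cdot X(s_j)\Big)\Big\rangle \tag{27}$$

where $s_0=t$ and $J_j=\sum_{l<j}k_lG(s_l-s_j)$. The last average involves only the mean and the symmetrized correlations. In it $X$ may thus be replaced by the classical process $Y^0+\xi_K$. Here $Y^0$ is the ordinary Kramers process for $V=0$, with propagator $\mathcal P^0$, and $\xi_K$ is the independent stationary response of the linear equation to $\dot\zeta$.

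Now fix a realization of $\xi_K$, in the spirit of the stochastic Liouville equation of Stockburger and Mak [18], and define

$$\Theta_su=\frac{1}{i\epsilon}\int\hat V_s(dk)\,e^{ik\cdot(y+\xi_K(s))}\,[u(y,z+\epsilon k/2)-u(y,z-\epsilon k/2)],\qquad\mathcal Q_t=\mathcal P^0_{0,t}+\int_0^t\mathcal Q_s\Theta_s\mathcal P^0_{s,t}\,ds \tag{28}$$

The shifts increase $w$ at most by the factor $1+|k|$. Hence $\Theta_s$ is bounded in the norm $\|\cdot\|$, and the iteration series for $\mathcal Q_t$ converges.

Apply this series to $\phi_t(x)\equiv\phi(y+\xi_K(t))$ with $\phi=e^{ik_0\cdot r}$. The propagator $\mathcal P^0$ maps plane waves to plane waves, and $\partial Y^0_t/\partial Z^0_s=G(t-s)$. The wave reaching $\Theta_{s_j}$ therefore has the wave vector $J_j$ in $z$, and the finite difference produces exactly the sine in Eq. (27). Consequently,

$$\langle\phi(R(t))\rangle_{qu}=\langle\mathcal Q_t\phi_t(x_0)\rangle,\qquad\langle\phi(R(t))\rangle=\langle\mathcal P_{0,t}\phi_t(x_0)\rangle \tag{29}$$

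where the right sides are averaged over $\xi_K$ and over the Maxwell-Boltzmann distribution of $x_0$. The first identity extends to all bounded continuous $\phi$, since finite signed measures are determined by their Fourier transforms. The second is Eq. (1) written for $R-\xi_K$, with $\mathcal P$ now referring to $V(y+\xi_K(t),t)$. The shift changes only the phase of $\hat V_t$, so Eq. (14) holds with the same constants for every realization.

The operator $\mathcal Q_t$ need not preserve positivity, and its boundedness at long times must be proved. Put $\Delta_s=\Theta_s+\nabla V(y+\xi_K(s),s)\cdot\partial_z$, which compares a central difference with a derivative. Taylor's formula gives $\|\Delta_su\|\le C\min(\|\partial_zu\|,\epsilon^2\|\partial_z^3u\|)$. The classical propagator satisfies $\mathcal P_{s,t}=\mathcal P^0_{s,t}-\int_s^t\mathcal P^0_{s,s'}\nabla V\cdot\partial_z\mathcal P_{s',t}\,ds'$. Inserting this in Eq. (28) and exchanging the integrations yields

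$$\mathcal Q_t-\mathcal P_{0,t}=\int_0^t\mathcal Q_s\Delta_s\mathcal P_{s,t}\,ds \tag{30}$$

Let $q$ be the supremum of the operator norms of $\mathcal Q_s$ over $s\le t$, which is finite. Equation (11) and the first estimate (14) give

$$q\le C+Cq\int_0^\infty\min(\tau^{-1/2},\epsilon^2\tau^{-3/2})\,d\tau=C+4C\epsilon q \tag{31}$$

Hence $q\le2C$ at all times, provided that $\epsilon\le\epsilon_0\equiv1/8C$. Using now the second estimate (14) in Eq. (30) gives $\|(\mathcal Q_t-\mathcal P_{0,t})\phi_t\|\le C\epsilon^2\|\phi\|_3$. Averaging as in Eq. (29) proves that

$$\sup_{t\ge0}\big|\langle\phi(R)\rangle_{qu}-\langle\phi(R)\rangle\big|\le C\epsilon^2\|\phi\|_3 \tag{32}$$

Therefore, under conditions (3), (4) and $\epsilon\le\epsilon_0$, the bounds (20) and (24) hold for the position of the quantum particle too. No Bohm potential has to be added at this accuracy, and Eq. (32) justifies the quasiclassical Langevin equation [1] for unlimited times.

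These results concern Ohmic friction, and the friction operator of Ref. [5] is not treated. The norm in Eq. (20) resolves momenta on the scale $m\gamma\ell$. The constants grow with the height of the potential in units of $k_BT$, so the limit $T\to0$ in a fixed potential remains outside the theory, although $\beta\hbar\gamma$ may be arbitrarily large.

[1] A. Schmid, J. Low Temp. Phys. 49 (1982) 609.

[2] A.O. Caldeira, A.J. Leggett, Physica A 121 (1983) 587.

[3] U. Weiss, *Quantum Dissipative Systems*, World Scientific, Singapore, 2012; G.W. Ford, J.T. Lewis, R.F. O'Connell, Phys. Rev. A 37 (1988) 4419.

[4] D. Kondaurov, E. Polyakov, arXiv:2512.08641.

[5] R. Tsekov, *Brownian motion of a classical particle in quantum environment*, arXiv:1701.05032.

[6] J. Ankerhold, P. Pechukas, H. Grabert, Phys. Rev. Lett. 87 (2001) 086802; erratum, ibid. 101 (2008) 119903.

[7] J. Ankerhold, Europhys. Lett. 61 (2003) 301.

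[8] W.T. Coffey, Yu.P. Kalmykov, S.V. Titov, B.P. Mulligan, J. Phys. A 40 (2007) F91.

[9] Y. Liu, T. Van Vu, F. van Wijland, H. Hayakawa, arXiv:2611.15349.

[10] L. Machura, M. Kostur, P. Hänggi, P. Talkner, J. Łuczka, Phys. Rev. E 70 (2004) 031107.

[11] S.A. Maier, J. Ankerhold, Phys. Rev. E 81 (2010) 021107; arXiv:0908.1064.

[12] H. Grabert, G.-L. Ingold, B. Paul, Europhys. Lett. 44 (1998) 360; arXiv:cond-mat/9801172.

[13] E.A. Novikov, Sov. Phys. JETP 20 (1965) 1290.

[14] A. Guillin, F.-Y. Wang, J. Differential Equations 253 (2012) 20.

[15] M. Hairer, J.C. Mattingly, Progr. Probab. 63 (2011) 109.

[16] R.P. Feynman, H. Kleinert, Phys. Rev. A 34 (1986) 5080; A. Cuccoli, A. Rossi, V. Tognetti, R. Vaia, Phys. Rev. E 55 (1997) R4849.

[17] M.P.A. Fisher, W. Zwerger, Phys. Rev. B 32 (1985) 6190.

[18] J.T. Stockburger, C.H. Mak, J. Chem. Phys. 110 (1999) 4983.
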